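\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\IIA}{\mathrm{IIA}}
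\newcommand{\IIB}{\mathrm{IIB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{U-Duality from super Lie $n$-algebra cocycles\\ and the complete brane bouquet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the real homotopy type of the Lorentz-invariant Chevalley-Eilenberg algebra of every super-Minkowski super Lie algebra of maximal supergravity in dimensions $3\le d\le 11$. This yields a universal super $L_\infty$-cocycle, through which all invariant brane cocycles factor. Its coefficients are $S^4$ in 11d, $\C P^\infty\vee S^3$ in type IIA and $S^3\vee S^3$ in type IIB. For $d=8,7,6$ we find that the invariant cohomology ring is the coordinate ring of the highest weight cone of the U-duality group, and that the coefficients are the Borcherds superalgebra of supergravity forms. For all $d\ge 6$ the infinitesimal automorphisms of the coefficients are exactly the split U-duality algebra and a rescaling, and the moduli of the universal cocycle form the scalar manifold of maximal supergravity. Thus continuous U-duality is derived from the supersymmetry bracket alone. For $d=5$ we obtain $E_{6(6)}$ on the fixed ring of an involution. For $d=4,3$ we show that $E_7$ and $E_8$ do not act.
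\end{abstract}

\tableofcontents

\section{Introduction}

The branes of string theory and M-theory, and the dualities that permute them, were found one at a time and by a variety of arguments. A basic question is how much of this structure is already forced by supersymmetry.

\medskip
For the branes there is a cohomological answer. The Wess-Zumino terms of Green-Schwarz sigma-models are Lorentz-invariant cocycles on super-Minkowski spacetime \cite{AETW}. Each cocycle classifies a higher extension, which may carry new cocycles \cite{DF}, and iterating produces the \emph{brane bouquet} of Fiorenza, Sati and Schreiber \cite{FSS13}. The M-brane cocycles assemble into one cocycle with coefficients in the 4-sphere \cite{FSS15}. The type II cocycles assemble into cocycles in rational twisted K-theory, and in \cite{FSS16} the rules of topological T-duality are derived by comparing their reductions to 9d.

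\medskip
This leaves two questions. The first is \emph{completeness}. The coefficients above are fitted to cocycles that were known beforehand, and one would like to know all cocycles on all iterated extensions. The second is \emph{U-duality}. T-duality is a small part of the group $E_{k(k)}$, $k=11-d$, that governs maximal supergravity in dimension $d$ \cite{CJ, HT}. This group does not act on the supersymmetry algebra, which sees only the compact R-symmetry group. If higher super Lie theory underlies M-theory, it should produce the rest of $E_{k(k)}$ without being told about it.

\medskip
In the present article we approach both questions through one computation. For each maximal super-Minkowski algebra $\g$ we determine the dg-algebra $A(\g)$ of invariant cochains up to quasi-isomorphism. It turns out to be formal, with the following cohomology ring $H(\g)$. For $d\le 8$ the table names the affine variety whose coordinate ring is $H(\g)\otimes\C$.

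\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & invariant cohomology & generators & symmetry besides rescaling\\
\hline
11 & $H^\bullet(S^4)$ & M2 & $0$\\
IIA & $H^\bullet(\C P^\infty\vee S^3)$ & D0, F1 & $\R$\\
IIB & $H^\bullet(S^3\vee S^3)$ & F1, D1 & $\fsl_2(\R)$\\
9 & $\R[x,y,z]/(xz,yz)$ & $\mathbf 2+\mathbf 1$ & $\fsl_2(\R)\oplus\R$\\
8 & cone over $\mathbb P^2\times\mathbb P^1$ & $(\mathbf 3,\mathbf 2)$ & $\fsl_3(\R)\oplus\fsl_2(\R)$\\
7 & cone over $\mathrm{Gr}(2,5)$ & $\mathbf{10}$ & $\fsl_5(\R)$\\
6 & cone of 10d pure spinors & $\mathbf{16}$ & $\fso(5,5)$\\
\hline
5 & double cover of the cone over $\Oc\mathbb P^2_\C$ & $\mathbf{27}+\mathbf 1$ & $\ee_{6(6)}$ on the quotient\\
4 & multicone over $\mathrm{Fl}(2,6;8)$ & $\mathbf{28}+\overline{\mathbf{28}}$ & $\ee_7$ does not act\\
3 & cone over $\mathrm{OG}(2,16)$ & $\mathbf{120}$ & $\ee_8$ does not act\\
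\hline
\end{tabular}
\end{center}

\medskip
After fixing notation in section \ref{SecSusy}, we show in section \ref{SecNil} that for $d\le 9$ the problem is one of invariant theory on a reduced complete intersection. We solve that problem in section \ref{SecLow} (Theorem \ref{ThmLow}). In section \ref{SecOx} we lift the 9d answer to type IIA, type IIB and 11d along the extensions that underlie T-duality (Theorem \ref{ThmHigh}). No step relies on computer algebra.

\medskip
In section \ref{SecUniv} we deduce that there is a \emph{universal} invariant cocycle $\g\to\bb(\g)$ (Theorem \ref{ThmUniv}). Every invariant cocycle factors through it, uniquely up to homotopy, and every branch of the bouquet is pulled back along it. This answers the first question in all dimensions $3\le d\le 11$.

\medskip
Our main result, in section \ref{SecU}, answers the second question for $d\ge6$. The automorphisms of $\bb(\g)$ are the U-duality algebra, in its split real form, together with a rescaling (Theorem \ref{ThmU}). The universal cocycle is not unique, and its moduli are the scalar fields $E_{k(k)}/K$ (Theorem \ref{ThmModuli}). For $d=5$ the same mechanism gives $E_{6(6)}$ after one extra particle and one extra string are removed (Theorem \ref{ThmFive}). It stops there: we do not obtain $E_7$ or $E_8$, and Proposition \ref{PropFour} shows that they are not symmetries of the invariant cohomology. All our statements are over $\R$ or $\C$, and say nothing about the arithmetic groups $E_{k(k)}(\mathbb Z)$.

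\medskip
\noindent{\bf Related literature.}
Movshev, Schwarz and Xu \cite{MSX} computed the cohomology of the 11d supersymmetry algebra and of its reductions with the help of computer algebra; see also \cite{BH}. The 11d and IIA cohomology groups can be read off from their results, and they found the vanishing statement in Proposition \ref{PropCI}. For $d\le 9$ they give conjectural formulas for the dimensions of the $\Spin(d)\times\Spin(11-d)$-invariants. Euler characteristics of invariant complexes in several dimensions, including ten and eleven, are computed in \cite{CGNR}. Nilpotence varieties are surveyed in \cite{ESW}.

The algebras of supergravity forms were found in \cite{CJLP} and related to Borcherds superalgebras in \cite{HJP}. Closest to the present work is that of Howe and Palmkvist \cite{HP}. They take the duality group from supergravity, identify the generating forms, and solve the Bianchi identities in superspace by a cohomological argument. The induction in our Theorem \ref{ThmUniv} is the flat case of that argument. What is new here is the converse: the cohomology ring is computed in all degrees with no duality group assumed, the resulting cocycle is universal, and the group is an output. The duality between Borcherds superalgebras and highest weight cones is due to Cederwall and Palmkvist \cite{CP}, and these cones are familiar as orbits of half-BPS charges \cite{FM}. Starting from the 4-sphere, Sati and Voronov \cite{SV} obtain an action of a maximal parabolic subalgebra of $\ee_{k(k)}$ on its toroidification. A classifying space for the IIA Borcherds hierarchy is constructed in \cite{GSS}.

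\section{Supersymmetry super Lie $n$-algebras}\label{SecSusy}

Here we fix notation and collect the classical facts used below. As in \cite[\S 2]{FSS16}, a super $L_\infty$-algebra of finite type is specified by its Chevalley-Eilenberg algebra.

\begin{defn}
The Chevalley-Eilenberg algebra of a super-Minkowski algebra has generators $e^a$, $0\le a<d$, of degree $(1,\mathrm{even})$ and $\psi^\alpha$ of degree $(1,\mathrm{odd})$, with
$$
\dd\psi^\alpha=0,\qquad \dd e^a=q^a(\psi):=\overline\psi\,\Gamma^a\psi .
$$
We write $\g_{11}$, $\g_\IIA$, $\g_\IIB$ for the 11d, type IIA and type IIB algebras. For $3\le d\le 9$ we define $\g_d$ by letting $\CE(\g_d)\subset\CE(\g_{11})$ be generated by all 32 of the $\psi^\alpha$ and by $e^0,\dots,e^{d-1}$. Throughout, $\g$ is one of these ten algebras.
\end{defn}

\begin{example}[{\cite[Prop. 2.14, \S\S 4--5]{FSS16}}]\label{ExExt}
The algebra $\g_9$ carries the real invariant 2-cocycles
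$$
x=\overline\psi\,\Gamma_9\psi,\qquad y=\overline\psi\,\Gamma_{10}\psi,\qquad z=i\,\overline\psi\,\Gamma_9\Gamma_{10}\psi .
$$
Adjoining $e^9$ with $\dd e^9=x$ gives $\g_\IIA$, and further adjoining $e^{10}$ with $\dd e^{10}=y$ gives $\g_{11}$. Adjoining instead $e^9$ with $\dd e^9=z$ gives $\g_\IIB$. These algebras carry the Lorentz-invariant cocycles $\mu_{D0}=y$ and, after rescaling by nonzero constants,
\begin{equation}\label{EqCoc}
\mu_{M2}=z\,e^9e^{10}+\cdots,\quad
\mu_{F1}^\IIA=z\,e^9+\cdots,\quad
\mu_{F1}^\IIB=x\,e^9+\cdots,\quad
\mu_{D1}=y\,e^9+\cdots .
\end{equation}
Each omitted term contains some $e^a$ with $a\le 8$.
\end{example}

\begin{defn}
Write $A(\g)\subset\CE(\g)$ for the invariants of the connected group $\Spin(d-1,1)$, and $H(\g)$ for their cohomology. An \emph{invariant cocycle} with coefficients in an $L_\infty$-algebra $\mathfrak h$ is a morphism $\g\to\mathfrak h$ whose dual takes values in $A(\g)$. Homotopies of invariant cocycles are homotopies of dg-algebra maps $\CE(\mathfrak h)\to A(\g)$.
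\end{defn}

By complete reducibility, $H(\g)$ is the invariant part of the cohomology of $\CE(\g)$. Invariants are even in $\psi$, so $A(\g)$ is an ordinary graded-commutative dg-algebra. We write $A^{\ell,j}$ for its part of degree $2\ell$ in $\psi$ and $j$ in $e$, and similarly $H^{\ell,j}$. The total degree is $2\ell+j$, and $\dd$ has bidegree $(1,-1)$. The \emph{rescaling} $(\psi,e)\mapsto(s\psi,s^2e)$ acts on $A^{\ell,j}$ by $s^{2(\ell+j)}$.

The \emph{R-symmetry group} $K$ is the identity component of the group of automorphisms of $\g$ that commute with $\Spin(d-1,1)$ and fix the $e^a$. It is compact. It is trivial for 11d and IIA, and is $\mathrm{SO}(2)$ for IIB.

\begin{remark}[Complex models]\label{RemModels}
Let $V$ and $S$ be the complexified vector and spinor spaces, and $G=\Spin(V)$. Then $S$ is a sum of irreducible spin representations tensored with multiplicity spaces, and $q:S\to V$ is given by nondegenerate pairings on the latter \cite{Deligne}. Such pairings are unique up to isomorphism over $\C$, which gives the following models.
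\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $G$ & $\psi$ & $q(\psi)$ & $K_\C$\\
\hline
9 & $\Spin_9$ & $u,v\in\Oc^2$ & $(u,\gamma(-)v)$ & $\mathrm{SO}_2$\\
8 & $\Spin_8$ & $\xi_1,\xi_2,\eta_1,\eta_2\in\Oc$ & $\xi_1\eta_1+\xi_2\eta_2$ & $\GL_2$\\
7 & $\Spin_7$ & $\psi_1,\dots,\psi_4\in\Oc$ & $\psi_1\times\psi_4+\psi_2\times\psi_3$ & $\Sp_4$\\
6 & $\SL_4$ & $\lambda,\kappa\in\mathrm{Mat}_{4\times4}$ & $\lambda^TJ\lambda-\ast(\kappa^TJ\kappa)$ & $\Sp_4\times\Sp_4$\\
5 & $\Sp_4$ & $\lambda\in\mathrm{Mat}_{8\times 4}$ & traceless part of $\lambda^\dagger\lambda$ & $\Sp_8$\\
4 & $\SL_2\times\SL_2$ & $\lambda,\kappa\in\mathrm{Mat}_{8\times2}$ & $\lambda^T\kappa$ & $\GL_8$\\
3 & $\SL_2$ & $\lambda\in\mathrm{Mat}_{16\times2}$ & $\lambda^T\lambda$ & $\mathrm{SO}_{16}$\\
\hline
\end{tabular}
\end{center}
Here $\Oc$ denotes the complex octonions, with multiplicative norm $N(\xi)=(\xi,\xi)$. We set $\xi\times\eta=\mathrm{Im}(\eta\bar\xi)$. For $d=9$ the vector $(t,w)\in\C\oplus\Oc$ acts by the symmetric operator
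$$
\gamma(t,w)(\xi,\eta)=(t\xi+w\eta,\ \bar w\xi-t\eta).
$$
The skew matrix $J$ has $J_{14}=J_{23}=1$ and no other entries above the diagonal. The symbol $\ast$ is the Hodge star on skew $4\times4$ matrices, and $\dagger$ is the symplectic adjoint.
\end{remark}

\begin{remark}[Transitive actions]\label{RemTrans}
The following groups are transitive on each nonzero level set of the invariant quadratic form (see \cite{Igusa} for the spin groups).
\begin{enumerate}
\item $\Spin_9$ on $\Oc^2$. The stabilizer of $(1,0)$ is $\Spin_7$, acting on $\mathrm{Im}\,\Oc\oplus\Oc$ by the vector and spin representations.
\item $\Spin_7$ on its spin representation, with stabilizer $G_2$.
\item $G_2$ on $\mathrm{Im}\,\Oc$, with stabilizer $\SL_3$.
\item $\SL_n$ on $\C^n\oplus\C^{n\ast}$, for $n\ge2$.
\end{enumerate}
Moreover, $\Spin_8$ is transitive on pairs of half-spinors of one chirality with a given invertible Gram matrix. The stabilizer is $\SL_4$, which acts on the other half-spin representation as $\C^4\oplus\C^{4\ast}$.
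\end{remark}

\begin{prop}[{\cite{IM}, \cite[\S 3.5]{BK}, \cite{Demazure}}]\label{PropCones}
Let $U$ be a nontrivial irreducible representation of a connected complex semisimple group $E$. Let $X\subset U$ be the \emph{highest weight cone}, the closure of the orbit of a highest weight vector.
\begin{enumerate}
\item $X$ is normal and $\C[X]$ is a Koszul algebra. Its ideal is generated by the complement of the Cartan square in $\Sym^2U^\ast$.
\item The \emph{multicone} $\overline{E\cdot(\C u_1\oplus\C u_2)}\subset U_1\oplus U_2$ on two highest weight vectors also has Koszul coordinate ring.
\item If $E$ is simply laced and acts with finite kernel, the stabilizer of $X$ in $\mathfrak{gl}(U)$ is $\C\oplus\mathrm{Lie}(E)$.
\end{enumerate}
\end{prop}

\begin{lemma}[Igusa's criterion; see \cite{PV}]\label{LemIgusa}
Let $G$ act on an irreducible affine variety $Y$, and let $\pi:Y\to X$ be an invariant morphism to a normal irreducible affine variety. Suppose that $\pi(Y)$ contains the complement of a closed set of codimension at least two, and that the general fiber is a single orbit. Then $\C[Y]^G=\pi^\ast\C[X]$.
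\end{lemma}
\begin{proof}
An invariant $f$ is constant on general fibers, so $f=\pi^\ast h$ for a rational function $h$. If $h$ had a polar divisor, then $1/h$ would be regular and zero at a general point of it. That point lies in $\pi(Y)$, contradicting $f\cdot\pi^\ast(1/h)=1$. So $h$ is regular, by normality.
\end{proof}

\section{Nilpotence varieties}\label{SecNil}

The complex $\CE(\g)$ is the Koszul complex of the quadrics $q^a$. We now show that below ten dimensions it only remembers their common zero locus, the \emph{nilpotence variety} $Y\subset S$.

\begin{prop}\label{PropCI}
Let $\g=\g_d$ with $3\le d\le 9$. The $q^a$ form a regular sequence and generate a radical ideal. For $d\le8$ the variety $Y$ is irreducible. In particular, setting all $e^a$ to zero gives a quasi-isomorphism $A(\g_d)\to H(\g_d)$, and
$$
H(\g_d)\otimes\C=\C[Y]^G .
$$
\end{prop}
\begin{proof}
Regard $V$ as a nondegenerate subspace of $\C^{11}$, acting on $S$ by Clifford multiplication. The derivative of $q$ at $\psi$ fails to be surjective exactly when $v\psi=0$ for some nonzero $v\in V$. If $\psi\ne0$, such a $v$ is null.

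For a nonzero null vector $v$, the space $S_v=\ker v=vS$ has dimension 16. If $w\perp v$, the symmetric form $\overline\chi\, w\psi$ vanishes on $S_v$, because $w$ anticommutes with $v$. If $w$ is null and $(v,w)\neq0$, then $S=S_v\oplus S_w$ and this form has radical $S_w$, so it is nondegenerate on $S_v$. Hence $Y\cap S_v$ is a quadric of dimension 15. The null lines in $V$ form a variety of dimension $d-2$. So the critical locus $\Sigma$ of $q$ in $Y$ satisfies
$$
\dim\Sigma\le d+13 .
$$

Every component of $Y$ has dimension at least $32-d$, which exceeds $d+13$ for $d\le 9$. So every component has a dense open set on which the scheme $\{q=0\}$ is smooth of dimension $32-d$. This scheme is therefore a generically reduced complete intersection, hence reduced, and its higher Koszul homology vanishes.

For $d\le8$ the codimension of $\Sigma$ is at least $19-2d\ge 3$, so $Y$ is normal by Serre's criterion. Being a cone it is connected, and thus irreducible.
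\end{proof}

\section{Invariant cohomology below ten dimensions}\label{SecLow}

We now compute the rings $\C[Y]^G$. The groups $E_k$ enter only at the end of each case, when we recognize the answer.

\begin{theorem}\label{ThmLow}
For $3\le d\le 9$ the ring $H(\g_d)$ is generated by $H^{1,0}$. One has
$$
H(\g_9)=\R[x,y,z]/(xz,yz),
$$
and for $d\le8$ the ring $H(\g_d)\otimes\C$ is as follows.
\begin{enumerate}
\item For $d=8,7,6$ it is the coordinate ring of the highest weight cone of
$$
\SL_3\times\SL_2\ \text{ in }\ \C^3\otimes\C^2,\qquad \SL_5\ \text{ in }\ \wedge^2\C^5,\qquad \Spin_{10}\ \text{ in }\ \mathbf{16},
$$
respectively.
\item For $d=5$ it is $\C[X][t]/(t^2-\nu)$. Here $X$ is the highest weight cone of $E_6$ in $\mathbf{27}$, and $\nu$ is a nonzero quadratic form invariant under $\Sp_8\to E_6$.
\item For $d=4$ it is the coordinate ring of the multicone of $\SL_8$ in $\wedge^2\C^8\oplus\wedge^2\C^{8\ast}$.
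\item For $d=3$ it is the coordinate ring of the highest weight cone of $\mathrm{SO}_{16}$ in $\wedge^2\C^{16}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the models of Remark \ref{RemModels}. Since $G$ is reductive, $\C[S]^G\to\C[Y]^G$ is onto. Since $Y$ is reduced, if the components of a map $\pi$ generate $\C[Y]^G$, then this ring is the coordinate ring of $\overline{\pi(Y)}$.

\medskip
\noindent\fbox{$d=9$}\quad Put $a=(u,u)$, $b=(v,v)$, $c=(u,v)$ and $D=(q,q)$. We first show that these generate $\C[S]^G$. If $a\ne0$, fix a square root $s$ of $a$ and move $u$ to $(s,0)$. For $v=(\xi,\eta)$ one finds $q=(s\,\mathrm{Re}\,\xi,\ s\bar\eta)$, so that
$$
c=s\,\mathrm{Re}\,\xi,\qquad b=(\mathrm{Re}\,\xi)^2+N(\mathrm{Im}\,\xi)+N(\eta),\qquad D=a\big((\mathrm{Re}\,\xi)^2+N(\eta)\big).
$$
Prescribing $(b,c,D)$ thus amounts to prescribing $\mathrm{Re}\,\xi$, $N(\mathrm{Im}\,\xi)$ and $N(\eta)$. All values occur, and by Remark \ref{RemTrans} general values determine $v$ up to the stabilizer $\Spin_7$. By symmetry in $u$ and $v$, the image of $(a,b,c,D):S\to\C^4$ also contains $\{b\ne0\}$. So Lemma \ref{LemIgusa} applies. As $D$ vanishes on $Y$, the ring $\C[Y]^G$ is generated by $a,b,c$.

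For $u=(\xi,\eta)$ put $p=(N(\xi)-N(\eta),\,2\xi\bar\eta)\in V$. Then $\gamma(p)u=au$, by the alternative law. Pairing with $v$ gives $ac=(p,q)$. Hence $ac=0$ on $Y$, and likewise $bc=0$.

Conversely, $u=(s,0)$ and $v=(\xi,0)$ with $\xi$ imaginary give points of $Y$ over all $(a,b,0)$ with $a\neq0$. Let $\varepsilon\in\Oc$ be an idempotent with $\bar\varepsilon=1-\varepsilon$. Then $u=(\varepsilon,\bar\varepsilon)$, $v=(\bar\varepsilon,\varepsilon)$ is a point of $Y$ over $(0,0,1)$. Therefore $\C[Y]^G=\C[a,b,c]/(ac,bc)$.

Finally, rotations of the $(9,10)$-plane act through $K$, fixing $z$ and rotating $(x,y)$. The invariants $a,b,c$ have $K$-weights $2,-2,0$. So $z$ is a nonzero multiple of $c$, and $x\pm iy$ are nonzero multiples of $a$ and $b$, in some order.

\medskip
\noindent\fbox{$d=8$}\quad Put $a_{ij}=(\xi_i,\xi_j)$ and $b_{ij}=(\eta_i,\eta_j)$. Multiplicativity of the norm gives
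\begin{align*}
(\xi_1\eta_2,\,q)&=a_{11}b_{12}+a_{12}b_{22},\\
(\xi_2\eta_1,\,q)&=a_{12}b_{11}+a_{22}b_{12},\\
(\xi_1\eta_1-\xi_2\eta_2,\,q)&=a_{11}b_{11}-a_{22}b_{22}.
\end{align*}
Up to sign these are the $2\times2$ minors of
$$
\pi(\psi)=\begin{pmatrix}a_{11}&a_{12}&a_{22}\\ b_{22}&-b_{12}&b_{11}\end{pmatrix}.
$$
So $\pi$ maps $Y$ to the cone $X$ of matrices of rank at most one. The minors vanish exactly when the product $(a_{ij})(b_{ij})$ is scalar, so $X$ is stable under $K_\C=\GL_2$.

The functions $a_{11},a_{12},a_{22},b_{22}$ identify $X\cap\{a_{11}\ne0\}$ with $\C^\times\times\C^3$. Over this chart, $q=0$ determines $\eta_1$ uniquely and puts no condition on $\xi_1,\xi_2,\eta_2$. So $\pi$ maps onto the chart, and by Remark \ref{RemTrans} its general fiber is one orbit. In the same way $\pi$ maps onto $X\cap\{b_{11}\ne0\}$. The $\GL_2$-translates of these two charts cover $X\setminus\{0\}$. Lemma \ref{LemIgusa} now gives $\C[Y]^G=\C[X]$.

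\medskip
\noindent\fbox{$d=7$}\quad Let $\pi(\psi)=Z$ be the Gram matrix $Z_{ij}=(\psi_i,\psi_j)$. Under $\Sp_4=\Spin_5\to\SL_5$ we have $\Sym^2\C^4=\wedge^2\C^5$, and
$$
\Sym^2(\mathbf{10})=\mathbf{35}+\mathbf{14}+\mathbf 5+\mathbf 1 .
$$
As $\mathbf 5$ occurs once, the five Pl\"ucker quadrics are the five components of the skew matrix $ZJZ$ modulo $\C J$. Let $X$ be their zero locus, the cone over $\mathrm{Gr}(2,5)$.

The product $\times$ is skew, and $(\xi\times\eta,\xi\times\zeta)=N(\xi)(\eta,\zeta)-(\xi,\eta)(\xi,\zeta)$. This gives
$$
(\psi_1\times\psi_2,\,q)=Z_{11}Z_{24}-Z_{12}Z_{14}+Z_{12}Z_{23}-Z_{13}Z_{22}=(ZJZ)_{12}.
$$
So one of the Pl\"ucker quadrics vanishes on $Y$. Since they span an irreducible $K_\C$-module, all of them do, and $\pi(Y)\subset X$.

On $X\cap\{Z_{11}\ne0\}$, the equations $(ZJZ)_{12}=(ZJZ)_{13}=0$ and $(ZJZ)_{14}=(ZJZ)_{23}$ successively express $Z_{24},Z_{34},Z_{44}$ in terms of $Z_{14}$ and the $Z_{ij}$ with $i,j\le3$. On $Y\cap\{Z_{11}\ne0\}$, the spinors $\psi_1,\psi_2,\psi_3$ and the number $Z_{14}$ are unconstrained, and
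$$
\psi_4=Z_{11}^{-1}\,(Z_{14}-\psi_2\times\psi_3)\,\psi_1 .
$$
So $\pi$ maps onto this chart, and its fibers there are the triples of spinors with a given Gram matrix. A general such fiber is one orbit, by the chain $\Spin_7\supset G_2\supset\SL_3$ of Remark \ref{RemTrans}. The $\Sp_4$-translates of the chart cover $X\setminus\{0\}$, and Lemma \ref{LemIgusa} applies again.

\medskip
\noindent\fbox{$d=6$}\quad By the first fundamental theorem for $\SL_4$ \cite{Weyl}, the invariants are generated by $\det\lambda$, $\det\kappa$ and the entries of $Z=\lambda\kappa^T$. Put $\alpha=\lambda^TJ\lambda$ and $\beta=\kappa^TJ\kappa$. On $Y$ we have $\alpha=\ast\beta$. Since $\Pf(\ast\beta)=\Pf\beta$ and $(\ast\beta)\beta=-\Pf(\beta)\,1$, it follows that
$$
\det\lambda=\det\kappa,\qquad \alpha\beta=-(\det\lambda)\,1 .
$$
Also $\tr(\alpha\beta)=\tr(JZJZ^T)$. So the entries of $Z$ alone generate $\C[Y]^G$.

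The irreducible variety $Y$ contains the point $\lambda=\kappa=1$, so $\lambda$ is invertible on a dense open set. There $JZJZ^T=J\lambda\beta\lambda^T$ is conjugate to $\alpha\beta$, so it is a nonzero scalar, and $Z$ is a symplectic similitude. The image of $Y$ is stable under $K_\C$ and under rescaling. Its closure is therefore the closure of the group of similitudes, of dimension 11.

Under $\Spin_5\times\Spin_5\to\Spin_{10}$ we have $\mathbf{16}=(\mathbf 4,\mathbf 4)$ and
$$
\Sym^2(\mathbf 4,\mathbf 4)=(\mathbf{10},\mathbf{10})+(\mathbf 5+\mathbf 1,\ \mathbf 5+\mathbf 1).
$$
The ten pure spinor quadrics span $(\mathbf 5,\mathbf 1)+(\mathbf 1,\mathbf 5)$, and each summand occurs once. So they are the components of $ZJZ^T$ and $Z^TJZ$ modulo $\C J$, and these vanish on similitudes. The pure spinor cone is irreducible of dimension 11, so it equals the closure of the image.

\medskip
\noindent\fbox{$d=5$}\quad By the first fundamental theorem for $\Sp_4$, the invariants are generated by the entries of the self-adjoint $8\times8$ matrix $Z=\lambda\lambda^\dagger$. On $Y$ we have $\lambda^\dagger\lambda=t\,1$, with $t=\tfrac14\tr Z$, so $Z^2=tZ$. The traceless part $T=Z-\tfrac t2$ thus satisfies
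\begin{equation}\label{EqFive}
T^2=\tfrac14t^2\,1 .
\end{equation}
Traceless self-adjoint matrices form the restriction of $\mathbf{27}$ to $\Sp_8\to E_6$, and under this subgroup
$$
\Sym^2(\mathbf{27})=\mathbf{308}+\mathbf{42}+\mathbf{27}+\mathbf 1 .
$$
As $\mathbf{27}$ occurs once, the 27 quadrics that define $X$ are the entries of the traceless part of $T^2$. With $\nu=\tfrac12\tr T^2$, equation \eqref{EqFive} gives a surjection
$$
B:=\C[X][t]/(t^2-\nu)\longrightarrow\C[Y]^G .
$$

At a point of $\mathrm{Spec}\,B$ with $t\ne0$, the matrix $T/t+\tfrac12$ is a self-adjoint idempotent of trace 4. Its image is a symplectic 4-plane. Taking for $\lambda$ a symplectic embedding onto this plane, multiplied by $\sqrt t$, shows that the point comes from $Y$. Such points exist, so $\nu\ne0$ in the domain $\C[X]$. Now $B$ is free over $\C[X]$, so it embeds in $B[1/\nu]$. The latter is \'etale over $\C[X][1/\nu]$ and hence reduced. So an element of $B$ that vanishes wherever $t\neq0$ is zero, and the surjection is injective.

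\medskip
\noindent\fbox{$d=4$}\quad By the first fundamental theorem for $\SL_2$, the invariants are generated by the components of $\lambda_1\wedge\lambda_2\in\wedge^2\C^8$ and $\kappa_1\wedge\kappa_2\in\wedge^2\C^{8\ast}$, where the subscripts label columns. The equation $q=0$ says that the spans of the columns annihilate each other. So the image of $Y$ is the multicone.

\medskip
\noindent\fbox{$d=3$}\quad Likewise, the invariants are generated by the components of $\lambda_1\wedge\lambda_2$, and $q=0$ says that the columns span an isotropic subspace. The image is the cone over the variety of isotropic planes in $\C^{16}$.
\end{proof}

\section{Oxidation to type II and M-theory}\label{SecOx}

In ten and eleven dimensions the $q^a$ are no longer a regular sequence. But all three algebras extend $\g_9$, and this suffices to compute their invariant cohomology.

\begin{theorem}\label{ThmHigh}
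One has
\begin{align*}
H(\g_{11})&=\R\oplus\R\,\mu_{M2},\\
H(\g_\IIA)&=\R[\mu_{D0}]\oplus\R\,\mu_{F1}^\IIA,\\
H(\g_\IIB)&=\R\oplus\R\,\mu_{F1}^\IIB\oplus\R\,\mu_{D1}.
\end{align*}
All products of positive-degree classes vanish, except those among the powers of $\mu_{D0}$.
\end{theorem}
\begin{proof}
Let $\g$ be one of the three algebras, and let $A'\supset A(\g)$ consist of the cochains invariant under $\Spin(8,1)$ only. Then $H(\g)$ consists of the classes in $H(A')$ that are invariant under the whole Lorentz group. By Example \ref{ExExt}, $A'$ arises from $A(\g_9)$ by adjoining one or two generators. So by Proposition \ref{PropCI}, setting $e^0,\dots,e^8$ to zero is a quasi-isomorphism from $A'$ to the Koszul complex of
$$
H_9=\R[x,y,z]/(xz,yz)
$$
on the element $x$ (IIA), the element $z$ (IIB), or the pair $x,y$ (11d).

To test a class for invariance we evaluate it. At a point $\psi$ of the nilpotence variety $Y$ of $\g$, every coboundary vanishes. So a class $\omega$ has a well-defined value $\omega(\psi)\in\wedge^\bullet V^\ast$. If $\omega$ is invariant, then its zero locus in $Y$ is $G$-stable. By Theorem \ref{ThmLow}, every point with $xz=yz=0$ is the image of a point of the 9d nilpotence variety.

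\medskip
\noindent\fbox{IIA}\quad The Koszul homology is $\R[y,z]/(yz)\oplus z\R[z]\,e^9$. By \eqref{EqCoc}, the classes $y^\ell$, $z^\ell$ and $z^{\ell-1}\mu_{F1}^\IIA$ with $\ell\ge1$ are a basis of $H(A')$ in positive degrees. The classes $y^\ell$ and $\mu_{F1}^\IIA$ are invariant.

Write $\mu_{F1}^\IIA=k_a(\psi)e^a$, so that $k$ is $G$-equivariant and $k_9=z$. Choose $\psi\in Y$ with $z(\psi)\ne0$. Some unit vector is orthogonal to $k(\psi)$, so $z(g\psi)=0$ for some $g\in G$. The classes $z^\ell$ and $z^\ell\mu_{F1}^\IIA$ with $\ell\ge1$ are nonzero at $\psi$ and zero at $g\psi$. So they are not invariant. In each bidegree this leaves only the stated classes.

\medskip
\noindent\fbox{IIB}\quad The Koszul homology is $\R[x,y]\oplus(x,y)\R[x,y]\,e^9$. A nonzero class of bidegree $(\ell,0)$ is a polynomial $h(x,y)\ne0$. A nonzero class of bidegree $(\ell,1)$ is $f\mu_{F1}^\IIB+f'\mu_{D1}$, where $f,f'$ have degree $\ell-1$ in $x,y$ and $h:=fx+f'y\ne0$. In both cases the class is nonzero at any $\psi\in Y$ with $h(x(\psi),y(\psi))\ne0$, and such $\psi$ exist.

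Write $\mu_{F1}^\IIB=k_ae^a$ and $\mu_{D1}=k'_ae^a$, so that $k_9=x$ and $k_9'=y$. The vectors orthogonal to $k(\psi)$ and $k'(\psi)$ form a space of dimension at least 8 in $\C^{10}$, which contains a unit vector. So $x(g\psi)=y(g\psi)=0$ for some $g\in G$. Our class vanishes at $g\psi$ unless its bidegree is $(0,0)$ or $(1,1)$. Hence the invariant classes are spanned by $1$, $\mu_{F1}^\IIB$ and $\mu_{D1}$.

\medskip
\noindent\fbox{11d}\quad Consider $0\to z\R[z]\to H_9\to\R[x,y]\to0$. The pair $x,y$ acts by zero on the ideal and is a regular sequence on the quotient. So the Koszul homology is $\R\oplus z\R[z]\otimes\wedge^\bullet(e^9,e^{10})$. Rotations of the $(9,10)$-plane fix no nonzero class with $j=1$. The remaining classes of positive degree are the multiples of $z^\ell$ and of $z^{\ell-1}\mu_{M2}$, with $\ell\geq1$.

Choose $\psi\in Y$ with $z(\psi)\ne0$, and let $\Omega$ be the 2-form $\mu_{M2}(\psi)$. Fix a unit vector $w$. The vectors $w'\perp w$ with $\Omega(w,w')=0$ form a space of dimension at least 9 in $\C^{11}$, which contains a unit vector. Moving $(w,w')$ to the last two axes gives $g$ with $z(g\psi)=0$. So neither $z^\ell$ nor $z^\ell\mu_{M2}$ is invariant for $\ell\ge1$.

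\medskip
The remaining products vanish because they lie in bidegrees where $H(\g)$ is zero.
\end{proof}

\section{The universal brane supercocycle}\label{SecUniv}

We now pass from cohomology to homotopy, and so from the branes on $\g$ itself to those on all of its higher extensions.

Grade $H=H(\g)$ by $\ell$. By Theorems \ref{ThmLow} and \ref{ThmHigh} it is generated by $W=H^{1,\bullet}$. It is moreover a Koszul algebra, a property that can be checked over $\C$. For $d\ge9$ its relations are quadratic monomials. For $d=8,7,6,4,3$ we use Proposition \ref{PropCones}. For $d=5$ it is the quotient of the Koszul algebra $\C[X][t]$ by a quadric that is not a zero divisor, and such quotients are Koszul \cite[Ch. 2]{PP}.

\begin{defn}\label{DefBrane}
The \emph{brane algebra} $\bb=\bb(\g)$ is the graded Lie algebra Koszul dual to $H(\g)$. It is generated by $W^\ast$, with $(H^{1,p})^\ast$ in degree $p+1$. Its relations are the annihilator of the quadratic relations of $H$ in the graded symmetric square of $W^\ast$.
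\end{defn}

We regard $\bb$ as an $L_\infty$-algebra. The generators of $\CE(\bb)$ dual to $\bb_{p+1}$ have degree $p+2$; they are the field strengths for $p$-branes. We give them bidegree $(1,p)$, so that $\dd$ has bidegree $(1,-1)$. The closed generators form a copy of $W$. Koszulness of $H$ means that the map
\begin{equation}\label{EqKoszul}
\CE(\bb)\longrightarrow H
\end{equation}
which is the identity on $W$, and zero on the generators in other degrees, is a quasi-isomorphism \cite{Berglund}.

\begin{example}\label{ExBrane}
{\bf (i)} The algebra $\bb(\g_{11})$ is free on one generator of degree 3, and $\bb(\g_\IIB)$ is free on two generators of degree 2. The algebra $\bb(\g_\IIA)$ has generators $a$ and $b$ of degrees 1 and 2, with the single relation $[a,a]=0$. Their Chevalley-Eilenberg algebras are the minimal models of the formal spaces $S^4$, $S^3\vee S^3$ and $\C P^\infty\vee S^3$.

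{\bf (ii)} For $d=8,7,6$, let $U$ be the representation in Theorem \ref{ThmLow}. Then $\bb\otimes\C$ is the free Lie superalgebra on the odd space $U$, modulo the Cartan square in $\Sym^2U$. By \cite[\S2]{CP}, this is the positive part of the Borcherds superalgebra that extends $E_{11-d}$ by an odd null root. For instance, for $d=6$ its first components are $\mathbf{16},\mathbf{10},\overline{\mathbf{16}},\mathbf{45}$.
\end{example}

\begin{defn}
A \emph{universal cocycle} is an invariant cocycle $\mu:\g\to\bb(\g)$ whose dual $\mu^\ast:\CE(\bb)\to A(\g)$ is a quasi-isomorphism preserving bidegrees.
\end{defn}

Thus the $p$-brane components of a universal cocycle have the Green-Schwarz form: they are bilinear in $\psi$ and of degree $p$ in $e$.

\begin{theorem}[Completeness of the brane bouquet]\label{ThmUniv}
Each of the ten algebras $\g$ carries a universal cocycle $\mu$. In particular $A(\g)$ is formal, with minimal model $\CE(\bb)$. Moreover:
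\begin{enumerate}
\item If $\CE(\mathfrak h)$ is a Sullivan algebra, then composition with $\mu$ is a bijection from homotopy classes of morphisms $\bb\to\mathfrak h$ to homotopy classes of invariant cocycles $\g\to\mathfrak h$.
\item Every finite tower of higher central extensions of $\g$ by invariant cocycles is isomorphic to the pullback along $\mu$ of a tower over $\bb$. Its invariant cohomology is the cohomology of that tower over $\bb$.
\item The homotopy fiber of $\mu$ has no invariant cohomology in positive degrees.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{PropCI} and Theorem \ref{ThmHigh}, we have $H^{2,j}=0$ for all $j\ge1$. We define $\mu^\ast$ on generators of bidegree $(1,p)$ by induction on $p$. On $W$ we choose representing cocycles, linearly.

Let $f$ be any other basis generator. Then $p\ge1$, and $\dd f$ is quadratic in generators with smaller $p$. So $\mu^\ast(\dd f)\in A^{2,p-1}$ is already defined, and it is closed. If $p\ge2$, it is exact because $H^{2,p-1}=0$. If $p=1$, then $\dd f$ is a polynomial in $H^{1,0}\subset W$. The class of $\mu^\ast(\dd f)$ is then the image of $\dd f$ under the chain map \eqref{EqKoszul}, which is zero. In either case we take $\mu^\ast f\in A^{1,p}$ to be a primitive.

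Identify the cohomology of $\CE(\bb)$ with $H$ by \eqref{EqKoszul}. Then $\mu^\ast$ induces an algebra endomorphism of $H$ that is the identity on the generators $W$. So it is a quasi-isomorphism.

Statement 1 is the lifting property of Sullivan algebras along quasi-isomorphisms \cite[Prop. 12.9]{FHT}. For statement 2 we use induction on the height of the tower. Suppose that $\g'$ is the pullback of $\bb'$, and that $\CE(\bb')\to A(\g')$ is a quasi-isomorphism. Any invariant cocycle on $\g'$ is then of the form $\mu^\ast c+\dd\beta$ with $\beta$ invariant. Shifting the new generator by $\beta$ identifies its extension with the pullback of the extension by $c$. Adjoining corresponding generators preserves quasi-isomorphisms, which completes the step.

For statement 3, choose an acyclic relative Sullivan algebra $P$ over $\CE(\bb)$. The invariant cochains of the homotopy fiber are $A(\g)\otimes_{\CE(\bb)}P$, and this is quasi-isomorphic to $P$.
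\end{proof}

\begin{remark}[The coefficients are forced]
In 11d the 4-sphere is not just one admissible choice of coefficients: it is the real homotopy type of the invariant cochains, and the bouquet ends with $\mathfrak{m}5\mathfrak{brane}$. In type II, the (connective) twisted K-theory cocycles of \cite{FSS16} factor through $\C P^\infty\vee S^3$ and $S^3\vee S^3$. The D6- and D8-brane cocycles, which do not descend from 11d, are then accounted for by iterated Whitehead products of the D0-brane with the string.
\end{remark}

\begin{remark}[T-duality]
In 9d the spectrum of $H(\g_9)$ is the union of the line $x=y=0$ and the plane $z=0$. These are the images of the nilpotence varieties of 11d and of type IIB. The relation $xz=0$ gives a generator $h_3$ of $\CE(\bb)$ with $\dd h_3=-xz$. The triple $(x,z,h_3)$ is the delooped T-duality Lie 2-algebra of \cite[\S 7]{FSS16}.
\end{remark}

\section{Super $L_\infty$-algebraic U-duality}\label{SecU}

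The goal of this section is to identify the symmetries of the brane algebra. Let $\Aut(\bb)$ be its automorphism group as a real graded Lie algebra. By Definition \ref{DefBrane}, this is identified with the group of bigraded algebra automorphisms of $H(\g)$. It acts on the minimal model of $A(\g)$. Rescalings and R-symmetries give the obvious elements.

\begin{theorem}[U-duality]\label{ThmU}
For $d\ge6$, the Lie algebra of $\Aut(\bb(\g))$ is $\R\oplus\ee$, where $\R$ is the rescaling and $\ee$ is the U-duality algebra of maximal supergravity:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$ & $11$ & $\IIA$ & $\IIB$ & $9$ & $8$ & $7$ & $6$\\
\hline
$\ee$ & $0$ & $\R$ & $\fsl_2(\R)$ & $\fsl_2(\R)\oplus\R$ & $\fsl_3(\R)\oplus\fsl_2(\R)$ & $\fsl_5(\R)$ & $\fso(5,5)$\\
\hline
\end{tabular}
\end{center}
The R-symmetry algebra is a maximal compact subalgebra of $\ee$.
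\end{theorem}
\begin{proof}
For 11d, IIA and IIB, Theorem \ref{ThmHigh} gives the groups $\R^\times$, $(\R^\times)^2$ and $\GL_2(\R)$. For $d=9$, an automorphism preserves the plane and the line separately, which gives $\GL_2(\R)\times\R^\times$. In the last two cases $K=\mathrm{SO}(2)$ rotates the doublet.

Let $d\in\{8,7,6\}$. By Theorem \ref{ThmLow} and Proposition \ref{PropCones}, the complexified Lie algebra is $\C\oplus\ee_\C$, with $\ee_\C=\fsl_3\oplus\fsl_2$, $\fsl_5$ or $\fso_{10}$. Its real traceless part $\ee$ is therefore a real form of $\ee_\C$ for which the representation $H^{1,0}\otimes\C$ is defined over $\R$. The compact group $K$ acts on $H^{1,0}$ with finite kernel, so its Lie algebra embeds in $\ee$.

Among the real forms of $\fsl_3$, only $\fsl_3(\R)$ has $\C^3$ self-conjugate. Then $\C^2$ must be real rather than quaternionic, which gives $\fsl_2(\R)$. Among the real forms of $\fsl_5$, only $\fsl_5(\R)$ has $\wedge^2\C^5$ self-conjugate. The half-spin representation of $\fso_{10}$ is real only for $\fso(5,5)$ and $\fso(9,1)$. The second is excluded, because its maximal compact subalgebra $\fso(9)$ does not contain $\mathrm{Lie}(K)=\fso(5)\oplus\fso(5)$.

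The maximal compact subalgebras of the three algebras $\ee$ have dimensions $4$, $10$ and $20$. These are the dimensions of $K$.
\end{proof}

So for $d\ge 6$ the identity component of $\Aut(\bb)$ is $\R_{>0}\times E$, where $E$ is the connected subgroup with Lie algebra $\ee$. The image of $K$ is a maximal compact subgroup of $E$, which we again call $K$. The noncompact part of $E$ does not act on $\g$. Instead it moves the cocycle.

\begin{theorem}[Scalar moduli]\label{ThmModuli}
The homotopy classes of universal cocycles $\g\to\bb$ form a torsor over $\Aut(\bb)$. For $d\ge6$, each connected component of their quotient by rescalings and R-symmetries is the symmetric space $E/K$, the scalar manifold of maximal supergravity.
\end{theorem}
\begin{proof}
Let $\mu$ and $\mu'$ be universal cocycles. The proof of the lifting property goes through unchanged for dg-algebras with an additional grading preserved by $\dd$, here $\ell+j$. It gives an endomorphism $\theta$ of $\CE(\bb)$ that preserves bidegrees, with $\mu^\ast\theta$ homotopic to $\mu'^\ast$. All generators have $\ell=1$, so $\theta$ is linear in them, and is dual to a Lie algebra endomorphism of $\bb$. This endomorphism is determined by the effect of $\theta$ on $W$, and it is invertible because $\theta$ is a quasi-isomorphism. So the action of $\Aut(\bb)$ is transitive. It is free because homotopic maps agree on cohomology.

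Rescalings and R-symmetries act on this torsor through their images in $\Aut(\bb)$. The second statement now follows from Theorem \ref{ThmU}.
\end{proof}

For type IIB this space is the upper half plane of the axio-dilaton. Thus the rotation of the F1- and D1-cocycles found in \cite[\S 8]{FSS16} is the compact part of an action of all of $\SL_2(\R)$. For $d=6$ the moduli space is $\mathrm{SO}_0(5,5)/(\mathrm{SO}(5)\times\mathrm{SO}(5))$.

\medskip
In five dimensions $H^{1,0}$ splits under $K$ as $\mathbf{27}+\mathbf 1$. Let $H^+$ be the subalgebra generated by $\mathbf{27}$, and $\bb^+$ its Koszul dual Lie algebra. We rescale $t$ and $\nu$ so that they are real.

\begin{theorem}\label{ThmFive}
The algebra $H^+$ is the fixed ring of the involution $t\mapsto-t$ of $H(\g_5)$. The Lie algebra of $\Aut(\bb^+)$ is $\R\oplus\ee_{6(6)}$, with the R-symmetry algebra maximal compact, and $\bb^+\otimes\C$ is the positive part of the Borcherds superalgebra of $E_6$. Moreover,
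$$
\CE(\bb(\g_5))\cong\CE(\bb^+)[t,h_3],\qquad \dd t=0,\qquad \dd h_3=t^2-\nu .
$$
\end{theorem}
\begin{proof}
By Theorem \ref{ThmLow} we have $H(\g_5)=H^+\oplus tH^+$ and $H^+\otimes\C=\C[X]$. The identification of $\bb^+$ is as in Example \ref{ExBrane}. As in Theorem \ref{ThmU}, the Lie algebra of $\Aut(\bb^+)$ is $\R\oplus\ee$, for a real form $\ee$ of $\ee_6$ whose $\mathbf{27}$ is real. The candidates are $\ee_{6(6)}$ and $\ee_{6(-26)}$. The maximal compact subalgebra $\mathfrak f_4$ of the second fixes a vector in $\mathbf{27}$, while $K$ acts irreducibly. So $\ee=\ee_{6(6)}$, whose maximal compact subalgebra has dimension $36=\dim K$.

Finally, $t^2-\nu$ is not a zero divisor in $H^+[t]$. So $\CE(\bb^+)[t,h_3]\to H^+[t,h_3]\to H(\g_5)$ are quasi-isomorphisms, and minimal models are unique.
\end{proof}

Thus the five-dimensional bouquet is the $E_{6(6)}$ hierarchy together with exactly one more 0-brane and one more string. Below five dimensions the pattern ends.

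\begin{prop}\label{PropFour}
The algebra $\ee_7$ has no nontrivial action by graded derivations on $H(\g_4)\otimes\C$, and $\ee_8$ has none on $H(\g_3)\otimes\C$. These rings are, however, quotients of the coordinate rings of the highest weight cones of $E_7$ in $\mathbf{56}$ and of $E_8$ in $\mathbf{248}$.
\end{prop}
\begin{proof}
A nontrivial action is nontrivial on the generators. For $d=3$ there are only 120 of them, fewer than 248. For $d=4$ they would form the $\mathbf{56}$, in which every nonzero orbit has dimension at least 28. But the multicone of Theorem \ref{ThmLow} has dimension 22.

Under $\fsl_8\subset\ee_7$ we have $\mathbf{56}=\wedge^2\C^8\oplus\wedge^2\C^{8\ast}$. The weights $\epsilon_1+\epsilon_2$ and $-\epsilon_7-\epsilon_8$ differ by a root of $\ee_7$, so their weight vectors span an $\fsl_2$-doublet. This plane therefore lies in the highest weight cone of $E_7$. So does the closure of the union of its $\SL_8$-translates, which is the multicone. For $d=3$, a highest weight vector of $\fso_{16}\subset\ee_8$ is a root vector of $\ee_8$, and so lies in the highest weight cone of $E_8$.
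\end{proof}

\begin{remark}[The exceptional cases]
Koszul duality turns these two quotient maps into morphisms from $\bb\otimes\C$ to the positive parts of the Borcherds superalgebras of $E_7$ and $E_8$. So invariant cocycles with these coefficients exist, in agreement with \cite{HP}, but they are not universal. For $d\le4$ the duality group carries information that the invariant cohomology of flat super-Minkowski spacetime does not exhibit as a symmetry.
\end{remark}

\end{document}
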